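\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Rem}{\bf Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ConvFDD}{\overset{f.d.d.}{\longrightarrow}}
\newcommand{\EqFDD}{\overset{f.d.d.}{=}}

\begin{document}

\title{A Converse to the Non-Central Limit Theorem for Toeplitz Quadratic Functionals of Gaussian Stationary Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the non-Gaussian limit processes of Toeplitz type quadratic functionals of a continuous time Gaussian stationary process, under an arbitrary normalization. Suppose that the spectral density and the non-negative generating function are locally bounded off the origin. We show that a non-Gaussian limit can exist only if the integrals of both functions are regularly varying at the origin. The limit is then a Terrin--Taqqu process, or one of its boundary forms, plus an independent Gaussian process. We also find the exact domain of attraction of each Terrin--Taqqu process among all spectral and generating measures.
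\end{abstract}

\section{Introduction}

Consider a real, centered, measurable Gaussian stationary process $X(t)$, $t\in\R$, with covariance function $\widehat\mu(t)=\int e^{itx}\mu(dx)$. Let $\nu$ be a second finite, even, non-negative measure, called the generating measure. Our subject is the behavior as $T\to\infty$ of the processes
\begin{equation}\label{eq:Q}
Q_T(t)=\int_0^{Tt}\!\!\int_0^{Tt}\widehat\nu(u-v)X(u)X(v)\,du\,dv,\qquad
Z_T(t)=\frac{Q_T(t)-\E Q_T(t)}{d_T},\qquad t\in[0,1],
\end{equation}
where $d_T>0$ is any normalization. In the classical case $\mu(dx)=f(x)dx$ and $\nu(dx)=g(x)dx$, with a spectral density $f$ and a generating function $g\ge0$.

The theory has two basic problems: to decide when the limit is Gaussian, and to describe the limit when it is not (see \cite{BGT,GT}). We take up the second problem, in the following form.
\begin{itemize}
\item[(a)] Which non-Gaussian processes can be limits of $Z_T$?
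\item[(b)] For which $\mu$ and $\nu$ does a given one occur?
\end{itemize}

Gaussian limits have been studied since Grenander and Szeg\H{o} \cite{GSz}; see Ibragimov \cite{I}, Fox and Taqqu \cite{FT}, Avram \cite{A}, Giraitis and Surgailis \cite{GSu}, and Ginovyan and Sahakyan \cite{GS}. A non-Gaussian limit was found by Rosenblatt \cite{R} for sums of squares, and his example was developed by Taqqu \cite{T} and by Dobrushin and Major \cite{DM}. For Toeplitz forms the basic result is due to Terrin and Taqqu \cite{TT} in discrete time, and to Bai, Ginovyan and Taqqu \cite{BGT} in continuous time. It assumes that
\begin{equation}\label{eq:old}
f(x)=|x|^{-\al}L_1(x),\qquad g(x)=|x|^{-\be}L_2(x),\qquad \al,\be<1,\quad \al+\be>1/2,
\end{equation}
with $L_1,L_2$ slowly varying at zero and suitably bounded elsewhere. The conclusion is weak convergence to a self-similar process in the second Wiener chaos. Extensions to Appell polynomials and to L\'evy-driven models are in \cite{GiT,BGT2}, and \cite{GT} surveys the field. In these non-central theorems regular variation is a hypothesis. To our knowledge no converse has been published.

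We prove such a converse. The difficulty is that one law has to yield information about two unknown measures. One might expect that oscillations of $f$ could be cancelled by opposite oscillations of $g$. We show that they cannot: convergence forces regular variation of each measure separately. This answers (a) when the origin is the only singular frequency, and more generally when all singularities are locally symmetric. It also answers (b) for the Terrin--Taqqu processes, with no restriction on $\mu$ and $\nu$.

Section \ref{sec:main} states the results. Section \ref{sec:prelim} contains the lemmas, including the rigidity statement on which everything rests (Lemma \ref{L:rigid}). The theorems are deduced in Section \ref{sec:proofs}. We write $C,c$ for positive constants that need not be the same at each occurrence, and $a\asymp b$ for $cb\le a\le Cb$.

\section{The Main Results}\label{sec:main}

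For $\la\in\R$ and $x>0$ put
\begin{equation}\label{eq:MV}
M_\la(x)=\mu[\la-x,\la+x],\qquad V_\la(x)=\nu[\la-x,\la+x],\qquad \theta_T(\la)=T^2M_\la(1/T)V_\la(1/T),
\end{equation}
and write $M=M_0$, $V=V_0$. A positive function $F$ is regularly varying at zero with index $a$ if $F(bx)/F(x)\to b^a$ as $x\downarrow0$, for all $b>0$.

We first list the limit processes. Let $\Delta_t(x)=\int_0^te^{iux}du$. For $\al\le1$ let $m_\al$ be the even measure with $m_\al[-x,x]=x^{1-\al}$, so that $m_1=\delta_0$. The parameter set is
\[
\mathcal P=\{(\al,\be):\al,\be<1,\ \al+\be>1/2\}\cup\{(\al,\be):\max(\al,\be)=1,\ \al+\be>0\}.
\]
On its first part define the \emph{Terrin--Taqqu process}
\[
Z_{\al,\be}(t)=\frac{(1-\al)(1-\be)}4\int_{\R^2}''|x_1x_2|^{-\al/2}\int_\R\Delta_t(x_1+u)\Delta_t(x_2-u)|u|^{-\be}du\;W(dx_1)W(dx_2).
\]
This is a double Wiener--It\^o integral with respect to a complex Gaussian measure $W$ with Lebesgue control measure. Up to the constant factor it is the limit found in \cite{TT,BGT}. On the second part of $\mathcal P$ define the boundary forms
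\[
Z_{\al,1}(t)=v_\al\big(B_\al(t)^2-t^{1+\al}\big),\qquad Z_{1,\be}(t)=v_\be\,t^{1+\be}(\xi^2-1),\qquad v_\al=\int|\Delta_1|^2dm_\al,
\]
where $B_\al$ is a standard fractional Brownian motion of index $(1+\al)/2$ and $\xi$ is standard normal. Each $Z_{\al,\be}$ is self-similar with index $\al+\be$.

Our basic hypothesis is only that a limit exists:
\begin{equation}\label{eq:conv}
Z_T\ConvFDD Z\ \text{ as }T\to\infty,\ \text{ where $Z$ is continuous in probability on $[0,1]$ and not identically zero.}
\end{equation}
It holds whenever $Z_T$ has a non-zero weak limit in $C[0,1]$. The first theorem is the converse to the non-central limit theorem.

\begin{Thm}\label{T:converse}
Let $\mu$ and $\nu$ have densities that are bounded on compact subsets of $\R\setminus\{0\}$. Assume \eqref{eq:conv}, with $Z$ not Gaussian. Then there are $(\al,\be)\in\mathcal P$ and $c>0$ such that:
\begin{itemize}
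\item[(i)] $M$ and $V$ are regularly varying at zero, with indices $1-\al$ and $1-\be$;
\item[(ii)] $\theta_T(0)/d_T\to c$;
\item[(iii)] $Z\EqFDD cZ_{\al,\be}+\Gamma$, where $\Gamma$ is a centered Gaussian process, possibly zero, that is independent of $Z_{\al,\be}$ and self-similar with index $\al+\be$.
\end{itemize}
\end{Thm}

The second theorem identifies the domain of attraction of $Z_{\al,\be}$.

\begin{Thm}\label{T:domain}
Let $(\al,\be)\in\mathcal P$, and let $\mu,\nu$ be arbitrary finite even non-negative measures. There is a normalization for which $Z_T\ConvFDD Z_{\al,\be}$ if and only if $M$ and $V$ are regularly varying at zero, with indices $1-\al$ and $1-\be$, and
\begin{equation}\label{eq:tail}
\lim_{L\to\infty}\limsup_{T\to\infty}\ \frac1{\theta_T(0)^2}\sum_{j\in\mathbb Z,\ |j|>L}\theta_T(j/T)^2=0 .
\end{equation}
In that case $d_T\sim\theta_T(0)$, and $Z_T\Rightarrow Z_{\al,\be}$ in $C[0,1]$.
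\end{Thm}

\begin{Rem}
The sufficiency part contains Theorem 2.4 of \cite{BGT}. The necessity part shows that the processes $Z_{\al,\be}$ have distinct laws. On the other hand, $Z_{\al,\be}(t)$ and $Z_{\be,\al}(t)$ have the same law for each fixed $t$, by \eqref{eq:cum} below. So the two indices cannot be recovered from one-dimensional distributions.
\end{Rem}

\begin{Rem}
Let $\al,\be$ be as in \eqref{eq:old} and $\ell(x)=2+\sin\ln|x|$. Take $f=|x|^{-\al}\ell$ and $g=|x|^{-\be}/\ell$ on $[-1,1]$, and zero elsewhere. The product $fg$ is an exact power there, yet \eqref{eq:conv} fails for every normalization. Indeed, Lemma \ref{L:basic} gives $\Var Q_T(1)\asymp\theta_T(0)^2$, so Theorem \ref{T:general} would make $M$ regularly varying, and it is not.
\end{Rem}

Theorem \ref{T:converse} is a special case of a result that allows cyclical long memory. Call $\mu$ \emph{locally symmetric} at $\la$ if $\mu(\la,\la+x]-\mu[\la-x,\la)=o(M_\la(x))$ as $x\downarrow0$, and likewise for $\nu$. This always holds at $\la=0$. Define the set of singular frequencies by
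\[
\Lambda=\{\la\in\R:\ \limsup_{T\to\infty}\theta_T(\la)/d_T>0\}.
\]

\begin{Thm}\label{T:general}
Let $\mu,\nu$ be arbitrary finite even non-negative measures, and assume \eqref{eq:conv}.
\begin{itemize}
\item[(i)] The normalization $d_T$ is regularly varying with an index $H\in(0,2]$, and $Z_T\Rightarrow Z$ in $C[0,1]$. The set $\Lambda$ is at most countable, and it is non-empty exactly when $Z$ is not Gaussian.
\item[(ii)] Let $\mu$ and $\nu$ be locally symmetric at a point $\la\in\Lambda$. Then $M_\la$ and $V_\la$ are regularly varying at zero with indices $1-\al_\la$ and $1-\be_\la$, where $(\al_\la,\be_\la)\in\mathcal P$ and $\al_\la+\be_\la=H$. Moreover $\theta_T(\la)/d_T\to c_\la>0$.
\item[(iii)] If $\mu$ and $\nu$ are locally symmetric at every point of $\Lambda$, then
\[
Z\EqFDD\Gamma+\sum_{\la\in\Lambda}c_\la Z^{(\la)}_{\al_\la,\be_\la}.
\]
Here all terms are independent, $Z^{(\la)}_{\al,\be}$ is a copy of $Z_{\al,\be}$, the series converges in mean square, and $\Gamma$ is centered, Gaussian and $H$-self-similar.
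\end{itemize}
\end{Thm}

\begin{Rem}
The Gaussian term can occur. Let $X=\xi+X'$, where $X'$ is independent of $\xi$ and has spectral density $1_{\{1\le|x|\le2\}}$, and let $g(x)=|x|^{1/2}1_{\{|x|\le2\}}$. The cross term in $Q_T$ is $O(\ln T)$ in $L^2$, and the term in $X'$ obeys the central limit theorem of \cite{GS,BGT}. With $d_T=T^{1/2}$ the limit is thus a multiple of $Z_{1,-1/2}$ plus an independent Brownian motion.
\end{Rem}

\begin{Rem}
We do not classify the contribution of an asymmetric singularity at a non-zero frequency, such as those in \cite{Ar}. Theorem \ref{T:domain} does allow such singularities. We also do not treat generating functions that change sign, and we do not identify the covariance of $\Gamma$.
\end{Rem}

The proofs have two parts. We first show that the non-Gaussian part of $Z$ comes from neighborhoods of width $O(1/T)$ of fixed frequencies. We then use the fact that the law of $Z$ determines how the largest eigenvalue of the limiting quadratic form responds to a perturbation on a very short time interval. On such an interval the eigenfunction takes a simple form, and the response involves one unknown measure at a time.

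Several ingredients are classical. The splitting of a limit into a Gaussian and a chaotic part goes back to Sevastyanov \cite{S}, and Lemma \ref{L:lamperti} follows Lamperti \cite{L}. Lemmas \ref{L:track} and \ref{L:local} are in the spirit of concentration-compactness \cite{Li}. Inequality \eqref{eq:flux} is a one-sided form of Hadamard's variational formula, and Lemma \ref{L:rigid} uses a standard argument from ergodic theory \cite{O}.

\section{Preliminaries}\label{sec:prelim}

A \emph{pair} $p=(\mu,\nu)$ consists of two non-negative Radon measures on $\R$. We use the notation \eqref{eq:MV} for any pair. For a bounded interval $J$ let $\Delta_J(x)=\int_Je^{iux}du$, and define $A_J=A_J[p]:L^2(\mu)\to L^2(\nu)$ by
\[
(A_Jw)(y)=\int\Delta_J(x-y)w(x)\mu(dx).
\]
Let $A_t$ be the operator with kernel $\Delta_t(x-y)$, and let $K_t=A_t^*A_t$. For a finite list $\bc=(c_j,t_j)$ with $c_j\in\R$ and $t_j>0$, put $K_\bc=\sum c_jK_{t_j}$ and $b\bc=(c_j,bt_j)$.

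We write $\|\cdot\|$ for vector and operator norms and $\|\cdot\|_q$ for Schatten norms, so $\|K_t\|_2=\|A_t\|_4^2$. Conjugation by $e^{ibx}$ shows that the norms of $A_J$ depend only on the length of $J$. Note that $A_J^*$ is the operator $A_J$ of the pair $(\nu,\mu)$. Indicators act by multiplication, and $\chi_N=1_{[-N,N]}$. For disjoint sets $E_j$ and any operator $U$, the pinching inequalities \cite[Chapter III]{GK} state that $\sum\|1_{E_j}U1_{E_j}\|_4^4\le\|U\|_4^4$ and $\|\sum1_{E_j}U1_{E_j}\|\le\|U\|$.

Since $Q_T(t)=\int|\int_0^{Tt}e^{-iuy}X(u)du|^2\nu(dy)$, the spectral representation of $X$ gives (see \cite[Chapter 6]{J})
\begin{equation}\label{eq:cum}
\sum_jc_jZ_T(t_j)\overset d=\sum_i\rho_i(\xi_i^2-1),\qquad
\operatorname{cum}_m\Big(\sum_jc_jZ_T(t_j)\Big)=2^{m-1}(m-1)!\sum_i\rho_i^m\quad(m\ge2).
\end{equation}
Here the $\rho_i$ are the eigenvalues of $K_{T\bc}/d_T$ and the $\xi_i$ are independent standard normal variables. The same formulas hold for $Z_{\al,\be}$, with the eigenvalues of $K_\bc[m_\al,m_\be]$. These laws, and their convolutions with normal laws, are determined by their moments.

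We often use the following fact about vague convergence $p_k\to p$. Take finitely many bounded kernels with compact support that are continuous almost everywhere for the limiting product measure. An example is the kernel of $\chi_NA_t\chi_N$ when $\pm N$ are not atoms of $p$. Traces of products of the corresponding operators and their adjoints are integrals against product measures, so they converge. Hence so do the norms of these operators and the eigenvalues of self-adjoint combinations of such products.

\begin{Lem}\label{L:basic}
Let $I_t(x)=[x-1/t,x+1/t]$ and $\Theta(t)=\sum_{j\in\mathbb Z}\theta_t(j/t)^2$. The following hold for every pair.
\begin{itemize}
\item[(i)] $\theta_t(x)\le2\|1_{I_t(x)}A_t1_{I_t(x)}\|^2$. For every Borel set $E$, $\ \sum_{j:I_t(j/t)\subset E}\theta_t(j/t)^2\le12\|1_EA_t1_E\|_4^4$.
\item[(ii)] Let $U$ have a kernel that is bounded by $t$ and vanishes for $|x-y|>1/t$. Then $\|U\|^2\le9\sup'\theta_t(j/t)$ and $\|U\|_4^4\le81\sum'\theta_t(j/t)^2$. The primes exclude those $j$ for which the kernel vanishes on $I_t(j/t)^2$. Also $\|A_t\|_4\le C\sum_{i\ge0}\Theta(2^{-i}t)^{1/4}$.
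\item[(iii)] Fix an even Schwartz function $\varphi$ with $0\le\widehat\varphi\le1$, $\widehat\varphi(0)=1$ and $\widehat\varphi=0$ off $[-1,1]$. Let $A_t^R$ have kernel $\Delta_t(x-y)\widehat\varphi((x-y)/R)$. Then $\|A_t-A_t^R\|_4\le2\int|\varphi(s)|\,\|A_{|s|/R}\|_4\,ds$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) For $|z|\le2/t$ we have $e^{-itz/2}\Delta_t(z)\ge t\sin1$. Testing on $u\mapsto e^{-itu/2}1_{I_t(x)}(u)$ in both spaces gives the first bound. The second follows by pinching, since the intervals $I_t(j/t)$ with $j$ in one residue class modulo $3$ are disjoint.

(ii) Both norms increase when a kernel is replaced by a non-negative majorant. Here a majorant is $t\sum'1_{I_t(j/t)}(x)1_{I_t(j/t)}(y)$, which is a sum of three block diagonal kernels with blocks of rank one. For the last claim, cut $\Delta_t(z)$ into its parts on $t|z|\le1$ and on $2^{i-1}<t|z|\le2^i$, where it is bounded by $4t2^{-i}$.

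(iii) Use the identity $\Delta_t(z)(1-\widehat\varphi(z/R))=(1-e^{itz})\int\varphi(s)\Delta_{s/R}(z)\,ds$ with $z=x-y$. The factor $e^{it(x-y)}$ acts by unitary conjugation.
\end{proof}

In the next four lemmas $\mu$ and $\nu$ are the finite measures in \eqref{eq:Q}.

\begin{Lem}\label{L:tight}
Let $d_T$ be regularly varying with index $H\in(0,2]$, and let $\|A_T\|_4^2\le Cd_T$ for large $T$. Then for large $T$, all $t>0$ and all $R\ge1$,
\begin{equation}\label{eq:band}
\|A_{Tt}\|_4\le C(t^{H/4}+t^2)d_T^{1/2},\qquad \|A_{Tt}-A_{Tt}^{RT}\|_4\le CR^{-H/4}d_T^{1/2}.
\end{equation}
Moreover, $Z_T$ is tight in $C[0,1]$ as $T\to\infty$.
\end{Lem}

\begin{proof}
If $Tt$ is large, the first bound follows from Potter's inequality \cite[Theorem 1.5.6]{BinGT}. Otherwise $\|A_{Tt}\|_4\le\|A_{Tt}\|_2\le CTt\le C(Tt)^{H/4}$, and $T^{H/4}\le Cd_T^{1/2}$. The second bound follows from the first and Lemma \ref{L:basic}(iii). For $0\le s<t\le1$,
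\begin{equation}\label{eq:incr}
\|K_{Tt}-K_{Ts}\|_2\le\|A_{T(t-s)}\|_4\big(\|A_{Tt}\|_4+\|A_{Ts}\|_4\big)\le C(t-s)^{H/4}d_T.
\end{equation}
Hypercontractivity \cite[Theorem 5.10]{J} gives $\E|Z_T(t)-Z_T(s)|^q\le C_q(t-s)^{qH/4}$ for every $q\ge2$. Kolmogorov's criterion now applies.
\end{proof}

\begin{Lem}\label{L:lamperti}
Assume \eqref{eq:conv}. Then $d_T\sim c\|K_T\|_2$ and the hypotheses of Lemma \ref{L:tight} hold. The convergence extends to all $t\ge0$, with an $H$-self-similar limit. For every $\bc$, the cumulants in \eqref{eq:cum} converge to those of the limit, and the ordered positive and negative eigenvalues of $K_{T\bc}/d_T$ converge.
\end{Lem}

\begin{proof}
By hypercontractivity and the Paley--Zygmund inequality, a tight family in the second chaos is bounded in every $L^q$. So all moments converge, and $2\|K_{Tt}\|_2^2/d_T^2\to\Var Z(t)$. For the same reason $\Var Z(t)$ is continuous. It is positive on some interval, so $\|K_T\|_2$ is regularly varying with some index $H$ \cite[Theorem 1.4.1]{BinGT}. Thus $\Var Z(t)=ct^{2H}$ for $t>0$, and $d_T\sim c\|K_T\|_2$. Continuity at $0$ gives $H>0$, and $\|K_T\|_2\le CT^2$ gives $H\le2$.

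The identity $Z_T(t)=(d_{bT}/d_T)Z_{bT}(t/b)$ yields the extension and the self-similarity. Finally, the measures $\sum\rho_i^2\delta_{\rho_i}$ have uniformly bounded supports and convergent moments. They converge weakly, which gives the convergence of the eigenvalues.
\end{proof}

Under \eqref{eq:conv} we may therefore take $d_T$ continuous in $T$. We next show that the frequencies responsible for non-Gaussian behavior cannot drift.

\begin{Lem}\label{L:track}
Assume \eqref{eq:conv}. For each $\ep>0$ there are a finite set $\Lambda_\ep$ and constants $L,c>0$ such that, for large $T$,
\[
\theta_T(\la)\ge cd_T\ \text{ for }\la\in\Lambda_\ep,\qquad
\theta_T(x)\le\ep d_T\ \text{ whenever }\operatorname{dist}(x,\Lambda_\ep)\ge L/T.
\]
Consequently $\Lambda=\bigcup_k\Lambda_{1/k}$, and $\theta_T(\la)\asymp d_T$ for each $\la\in\Lambda$.
\end{Lem}

\begin{proof}
Let $\widetilde K_T=K_T/d_T$. Choose $\ep'\in(0,\ep/4)$ different from all limits of its eigenvalues. For large $T$ the spectral projection $\Pi_T$ of $\widetilde K_T$ on $(\ep',\infty)$ has a fixed rank $n$, and it is a fixed continuous function of $\widetilde K_T$. If $n=0$, take $\Lambda_\ep=\emptyset$ and use Lemma \ref{L:basic}(i).

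Let $n\ge1$ and $0<\eta<1/(8n)$. Approximate the continuous function uniformly by polynomials. By \eqref{eq:band} and \eqref{eq:incr}, there are $L,b>0$ such that for large $T$
\begin{equation}\label{eq:quasi}
\|1_E\Pi_T1_{E'}\|\le\eta^2\ \text{ if }\operatorname{dist}(E,E')\ge L/T,\qquad
\|\Pi_T-\Pi_{T'}\|\le\eta\ \text{ if }T\le T'\le(1+b)T.
\end{equation}
The measure $\pi_T(E)=\tr(1_E\Pi_T)$ has mass $n$. Given $x$, let $U$ and $U'$ be the compressions of $1_{(-\infty,x]}$ and $1_{[x+L/T,\infty)}$ to the range of $\Pi_T$. Then $0\le U,U'\le1$ and $\|UU'\|\le\eta^2$. Let $k$ be the number of eigenvalues of $U$ above $\eta$. On their eigenspace $U'$ has norm at most $\eta$. Hence $\tr U\le k+n\eta$ and $\tr U'\le n-k+n\eta$, that is,
\[
\pi_T(-\infty,x]-n\eta\le k\le\pi_T(-\infty,x+L/T)+n\eta .
\]
Put $x_i(T)=\inf\{x:\pi_T(-\infty,x]\ge i-1/2\}$ for $1\le i\le n$. Apply the last display at $x=x_i(T)$ and at $x=x_i(T)-L/T$. Since $k$ is an integer,
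\begin{equation}\label{eq:quant}
\pi_T(-\infty,x_i(T)+L/T)\ge i-n\eta,\qquad \pi_T(-\infty,x_i(T)-L/T]\le i-1+n\eta .
\end{equation}
For $T'$ as in \eqref{eq:quasi} we have $|\pi_T(E)-\pi_{T'}(E)|\le2n\eta$. So \eqref{eq:quant} gives $|x_i(T')-x_i(T)|\le L/T$. Summing a geometric series, we find that $x_i(T)$ converges to a point $\la_i$, with $|x_i(T)-\la_i|\le C/T$. Let $\Lambda_\ep=\{\la_1,\dots,\la_n\}$. This set does not depend on $\eta$.

By \eqref{eq:quant}, for a suitable $L'=L'(\eta)$, each interval $I_i=[\la_i-L'/T,\la_i+L'/T]$ has $\pi_T$-mass at least $1/2$, and the complement of their union has mass at most $2n^2\eta$. If $I_T(x)$ lies in that complement, Lemma \ref{L:basic}(i) gives $\theta_T(x)/d_T\le2\ep'+Cn^2\eta$. This is at most $\ep$ when $\eta$ is small.

On the other hand, $\|A_T1_{I_i}\|^2/d_T\ge\ep'\|1_{I_i}\Pi_T1_{I_i}\|\ge\ep'/(2n)$. By \eqref{eq:band}, for a large fixed $R$,
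\[
cd_T\le\|A_T^{RT}1_{I_i}\|_2^2\le(L'+R)^2\,\theta_{T/(L'+R)}(\la_i).
\]
Regular variation of $d_T$ gives the lower bound on $\theta_T(\la_i)$. The upper bound $\theta_T(\la)\le Cd_T$ follows from Lemma \ref{L:basic}(i).
\end{proof}

We now pass to local limits at a singular frequency. Given $H\in(0,2]$, a pair $p$ and $\tau>0$, put $\kappa_\tau=\int(1-\tau|x|)_+\mu(dx)$. Define the dilated pair $p^\tau$ by
\[
\mu^\tau(E)=\kappa_\tau^{-1}\mu(E/\tau),\qquad \nu^\tau(E)=\kappa_\tau\tau^{2-H}\nu(E/\tau).
\]
Then $(p^\tau)^{\tau'}=p^{\tau\tau'}$, and $A_t[p^\tau]$ is unitarily equivalent to $\tau^{-H/2}A_{\tau t}[p]$, simultaneously for all $t$. Call a non-empty, vaguely compact set $\Omega$ of pairs with $\kappa_1=1$ \emph{admissible} if it is invariant under all dilations and has the following properties.
\begin{itemize}
\item[(A1)] $M(N)V(N)\asymp N^{2-H}$, uniformly in $N>0$ and $p\in\Omega$.
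\item[(A2)] For each $t$, $\|A_t\|_4<\infty$, and $\sup_{p\in\Omega}\|A_t-\chi_NA_t\chi_N\|\to0$ as $N\to\infty$.
\item[(A3)] For each $\bc$, the non-zero eigenvalues of $K_\bc[p]$, with multiplicities, do not depend on $p\in\Omega$.
\end{itemize}
For $(\al,\be)\in\mathcal P$, the pair $(m_\al,m_\be)$ has $\Theta(t)=ct^{2(\al+\be)}<\infty$. By Lemma \ref{L:basic}(ii), it forms an admissible set by itself with $H=\al+\be$, once it is normalized as $(bm_\al,m_\be/b)$. This normalization changes the operators only by a unitary equivalence.

For $\la\in\Lambda$ define $p_{T,\la}=(\mu_T,\nu_T)$ by
\[
\mu_T(E)=\kappa^{-1}\mu(\la+E/T),\qquad\nu_T(E)=\kappa T^2d_T^{-1}\nu(\la+E/T),\qquad\kappa=\int(1-T|x-\la|)_+\mu(dx).
\]
The operators $A_t[p_{T,\la}]$ are unitarily equivalent to $d_T^{-1/2}A_{Tt}$.

\begin{Lem}\label{L:local}
Assume \eqref{eq:conv}. For $\la\in\Lambda$ the pairs $p_{T,\la}$ are relatively compact as $T\to\infty$, and the set $\Omega_\la$ of their limit points is admissible. Choose $p_\la\in\Omega_\la$. Then, for every $\bc$, the non-zero limits of the eigenvalues of $K_{T\bc}/d_T$ are the non-zero eigenvalues of $\bigoplus_{\la\in\Lambda}K_\bc[p_\la]$, with multiplicities.
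\end{Lem}

\begin{proof}
We have $\mu_T[-N,N]\nu_T[-N,N]=N^2\theta_{T/N}(\la)/d_T$. By Lemma \ref{L:track}, its upper and lower limits are $\asymp N^{2-H}$. Also $\mu_T[-\frac12,\frac12]\le2$ and $\mu_T[-1,1]\ge1$. Hence both measures are locally bounded, which gives relative compactness and (A1). The set $\Omega_\la$ is compact and connected, because $T\mapsto p_{T,\la}$ is continuous. If $p_{T_k,\la}\to p$, then $p_{\tau T_k,\la}\to p^\tau$, so $\Omega_\la$ is invariant. The bound $\|A_t[p]\|_4<\infty$ follows from \eqref{eq:band} by passing to the limit in compressions.

Fix $t$ and $\ep>0$. We claim that for every sufficiently large finite set $\Lambda'\subset\Lambda$, every large $L$, and then all large $T$,
\begin{equation}\label{eq:blocks}
\Big\|A_{Tt}-\sum_{\la\in\Lambda'}1_{I_{T/L}(\la)}A_{Tt}1_{I_{T/L}(\la)}\Big\|\le\ep d_T^{1/2}.
\end{equation}
By \eqref{eq:band} and pinching we may replace $A_{Tt}$ by $A_{Tt}^{RT}$, with a large fixed $R$. The kernel of the difference is then bounded by $Tt$. It vanishes for $|x-y|>R/T$ and on each square $I_{T/L}(\la)^2$. By Lemma \ref{L:basic}(ii), its squared norm is at most $9(Rt)^2\sup\theta_{T/R}(x)$, where $x$ runs over the points at distance at least $(L-R)/T$ from $\Lambda'$. Lemma \ref{L:track} now gives \eqref{eq:blocks}.

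Compress \eqref{eq:blocks} to $I_{T/N}(\la)$, let $T\to\infty$ along a subsequence, and then let $N\to\infty$. For $p\in\Omega_\la$ this gives $\|A_t-\chi_LA_t\chi_L\|\le\ep$ if $\la\in\Lambda'$, and $\|A_t\|\le\ep$ if $\la\notin\Lambda'$. (Values of $L$ at atoms are reached as limits from above.) This proves (A2).

Take a sequence $T_k\to\infty$ along which $p_{T_k,\la}\to p_\la$ for every $\la\in\Lambda$. The eigenvalues of each block in \eqref{eq:blocks} converge, and eigenvalues are Lipschitz in the operator norm. Letting $\ep\to0$ proves the last assertion for this choice of the $p_\la$.

By a diagonal argument, every $p\in\Omega_\la$ occurs in such a choice. So the eigenvalues of $K_\bc[p]$ lie in one fixed countable set. By (A2), the ordered positive and negative eigenvalues are continuous functions of $p$. Since $\Omega_\la$ is connected, they are constant. This proves (A3), and with it the last assertion for every choice.
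\end{proof}

In the remaining lemmas $\Omega$ is an admissible set, and $\mu,\nu$ denote the components of a pair in $\Omega$. We collect some consequences of the definition. By (A3) and invariance,
\[
\|A_t\|=\sigma t^{H/2},
\]
with a constant $\sigma>0$ independent of $p$. By (A1) and monotonicity, $M(bN)\le Cb^{2-H}M(N)$ for $b\ge1$, and likewise for $V$. Thus $\kappa_\tau\asymp M(1/\tau)$, $M(1)\asymp V(1)\asymp1$, and $\int_{|y|>N}y^{-2}d\nu\le CN^{-2}V(N)$. For a function $\phi$ on an interval $J$ of length at most $1/N$, integration by parts then gives
\begin{equation}\label{eq:BV}
\Big\|\int_J\phi(u)e^{-iu\,\cdot}\,du\Big\|_{L^2(\nu)}\le CN^{-1}V(N)^{1/2}\big(\sup_J|\phi|+\text{total variation of $\phi$ on }J\big).
\end{equation}
The same bounds hold for $\mu$. We put $\omega(N)=\sup_\Omega\|A_1-\chi_NA_1\chi_N\|$ and $D_s(y)=\Delta_s(-y)$.

The conjugation $(\mathcal Cw)(x)=e^{-ix}\overline{w(x)}$ satisfies $\mathcal CA_J\mathcal C=A_{1-J}$. So the eigenspace of $K_1$ for the eigenvalue $\sigma^2$ has an orthonormal basis of vectors with $\mathcal Cw=w$. We call a unit eigenvector with this property a \emph{top vector}, and we put $v=A_1w/\sigma$. Then $\mathcal Cv=v$ and $A_1^*v=\sigma w$.

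\begin{Lem}\label{L:eigen}
Let $\al,\be\le1$, $\al+\be=H$ and $\gamma=\min(\al,\be)$. Let $p\in\Omega$, $1\le\tau\le\infty$ and $B\ge2$ satisfy
\[
B^{-1}\le N^{\al-1}M(N)\le B\qquad(1\le N\le\tau).
\]
Write $a\lesssim b$ for $a\le B^Cb$, where $C$ depends only on $\Omega$ and $\al$. Let $w$ be a top vector, and let $1\le N\le\tau$.
\begin{itemize}
\item[(i)] If $J$ has length at most $1/N$, then $\|A_Jw\|\lesssim N^{-(1+\be)/2}+N^{-(1+\gamma)/2-H/4}$.
\item[(ii)] Let $\al>0$, $\delta=\min(\al,H/2)$ and $\eta=\int_{|x|\le\tau}w\,d\mu$. Then $\int_{|x|\le\tau}|w|\,d\mu\lesssim1$, and
\[
\|A_sw-\eta D_s\|\lesssim N^{-(1+\be+\delta)/2}\qquad(|s|\le1/N).
\]
Moreover, $|\eta|\gtrsim1$ provided that $\tau\ge B^C$.
\end{itemize}
The same statements hold with $(\mu,\al,w,A)$ and $(\nu,\be,v,A^*)$ interchanged.
\end{Lem}

\begin{proof}
By (A1), $V(N)\lesssim N^{1-\be}\lesssim V(N)$. The setting is thus symmetric, and the last sentence needs no separate proof. Put
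\[
e(N)=\|(1-\chi_N)w\|+\|(1-\chi_N)v\|,\qquad h_N(u)=\int_{|x|\le N}e^{iux}w\,d\mu,\qquad
P_w(N)=|h_N(0)|+\frac1N\int_{|x|\le N}|xw|\,d\mu,
\]
and define $P_v$ in the same way from $v$ and $\nu$. Since $\mathcal Cw=w$, we have $|h_N(1)|=|h_N(0)|$.

\emph{Step 1: a recursion.} If $|x|\le N$ and $|y|>2N$, then $|(x-y)^{-1}+y^{-1}|\le|x|/(N|y|)$. Hence $|A_1\chi_Nw(y)|\le2P_w(N)/|y|$. Also $\|A_1(1-\chi_N)\|\le\omega(N)$. Insert these bounds in $\sigma v=A_1w$, and treat $\sigma w=A_1^*v$ in the same way. For $N$ larger than a constant depending only on $\Omega$, we get
\begin{equation}\label{eq:rec}
e(2N)\le\tfrac14e(N)+F(N),\qquad F(N)\lesssim N^{-(1+\be)/2}P_w(N)+N^{-(1+\al)/2}P_v(N).
\end{equation}
Since $e\le2$, any bound for $F$ by a sum of multiples of powers $N^{-\vt}$ with $0\le\vt\le1$, one of which has coefficient $1$, is inherited by $e$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:shell}
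\int_{N<|x|\le2N}|w|\,d\mu\lesssim N^{(1-\al)/2}e(N),\qquad\int_{N<|y|\le2N}|v|\,d\nu\lesssim N^{(1-\be)/2}e(N).
\end{equation}

\emph{Step 2: upper bounds.} Suppose that $e(N)\lesssim N^{-\vt}$ on $[1,\tau]$, which is true for $\vt=0$. Summing \eqref{eq:shell} gives
\begin{equation}\label{eq:L1}
P_w(N)\le2\int_{|x|\le N}|w|\,d\mu\lesssim1+N^{(1-\al)/2-\vt+H/4},
\end{equation}
and similarly for $v$. Hence $F(N)\lesssim N^{-(1+\gamma)/2}+N^{-\vt-H/4}$. After finitely many steps we obtain
\begin{equation}\label{eq:e1}
e(N)\lesssim N^{-(1+\gamma)/2}.
\end{equation}
Split $w=\chi_Nw+(1-\chi_N)w$. For the first part use \eqref{eq:BV} and \eqref{eq:L1}. For the second use $\|A_J\|\le\sigma N^{-H/2}$ and \eqref{eq:e1}. This proves (i).

Now let $\al>0$, so that $\delta=(\al+\gamma)/2>0$. The first integral in \eqref{eq:shell} is $\lesssim N^{-\delta}$. Therefore $\int_{|x|\le\tau}|w|\,d\mu\lesssim1$. Moreover, the supremum and the variation of $h_N-\eta$ on $[-1/N,1/N]$ are $\lesssim N^{-\delta}\ln(2N)$. Also $\|A_s(1-\chi_N)w\|\lesssim N^{-(1+\be)/2-\delta}$. Together with \eqref{eq:BV}, this gives the displayed estimate in (ii).

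\emph{Step 3: a refinement.} We claim that
\begin{equation}\label{eq:e2}
e(N)\lesssim|\eta|N^{-(1+\be)/2}+N^{-(1+\al)/2}.
\end{equation}
If $\al\le\be$, this follows from \eqref{eq:e1}. Let $\be<\al$, and suppose that $e(N)\lesssim|\eta|N^{-(1+\be)/2}+N^{-\vt}$ for some $\vt\in[\frac{1+\be}2,\frac{1+\al}2]$. By \eqref{eq:e1} this is true at the left endpoint. We have $|h_N(0)|\le|\eta|+\int_{N<|x|\le\tau}|w|\,d\mu$ and $-1\le\frac{1-\al}2-\vt\le-H/2$. So \eqref{eq:shell} gives
\[
P_w(N)\lesssim|\eta|+N^{(1-\al)/2-\vt+H/4},\qquad P_v(N)\lesssim1+|\eta|N^{-\be+H/4}+N^{(1-\be)/2-\vt+H/4}.
\]
Hence $F(N)\lesssim|\eta|N^{-(1+\be)/2}+N^{-(1+\al)/2}+N^{-\vt-H/4}$. Finitely many steps give \eqref{eq:e2}.

\emph{Step 4: the lower bound.} For $0<s\le1$,
\begin{equation}\label{eq:flux}
\operatorname{Re}\langle A_sw,v\rangle=\sigma-\operatorname{Re}\langle A_{[s,1]}w,v\rangle\ge\sigma-\sigma(1-s)^{H/2}\ge\tfrac12\sigma Hs .
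\end{equation}
Suppose that $|\eta|\le1/N$ for some $N\in[1,\tau]$, and take $s=1/N$. Since $\al-\be\le2$, \eqref{eq:e2} gives $e(N')\lesssim N'^{-(1+\al)/2}$ for $1\le N'\le N$. By \eqref{eq:shell} and \eqref{eq:e2}, it follows that $P_w(N)\lesssim N^{-\al/2}$ and $P_v(N)\lesssim1$. Split both $w$ and $v$ at $N$ and use \eqref{eq:BV}. With all quantities evaluated at $N$,
\[
|\langle A_sw,v\rangle|\lesssim N^{-1}P_wP_v+N^{-(1+\be)/2}P_w\,e+N^{-(1+\al)/2}P_v\,e+N^{-H/2}e^2\lesssim N^{-1-\al/2}.
\]
Comparison with \eqref{eq:flux} shows that $N\le B^{C_0}$ for some constant $C_0$. So if $\tau\ge2B^{C_0}$, then $|\eta|>1/(2B^{C_0})$.
\end{proof}

We also need two uniqueness statements.

\begin{Lem}\label{L:inj}
Let $\varrho_1,\varrho_2$ be even non-negative Radon measures.
\begin{itemize}
\item[(i)] Let $-1<a\le0$ and $q_s^a(y)=\int_0^su^ae^{-iuy}du$. Suppose that $\varrho_i[-N,N]\le C(1+N)^b$ with $0\le b<2a+2$. If each $q_s^a$, $s>0$, has the same norm in $L^2(\varrho_1)$ and $L^2(\varrho_2)$, then $\varrho_1=\varrho_2$.
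\item[(ii)] Let $\al<1$, $\be\le1$, $\al+\be>0$ and $\phi_s(x)=\int\Delta_s(y-x)\Delta_s(-y)m_\be(dy)$. Suppose that $\varrho_i[-N,N]\le CN^{1-\al}$ and $\|\phi_s\|_{L^2(\varrho_i)}\le Cs^k$ for all $N,s>0$ and some $k>0$. If every real linear combination of the $\phi_s$ has the same norm in $L^2(\varrho_1)$ and $L^2(\varrho_2)$, then $\varrho_1=\varrho_2$.
\end{itemize}
\end{Lem}

\begin{proof}
Put $\varrho=\varrho_1-\varrho_2$.

(i) For $z>0$, integration by parts gives
\[
-\int_0^\infty|q^a_s(y)|^2\,\partial_s(s^{-a}e^{-zs})\,ds=2\operatorname{Re}\int_0^\infty e^{-zs}\int_0^su^ae^{i(s-u)y}du\,ds=\frac{2\Gamma(a+1)z^{-a}}{z^2+y^2}.
\]
Since $|q^a_s(y)|\le Cs^{a+1}(1+s|y|)^{-a-1}$, we have $\int|q^a_s|^2d|\varrho|\le Cs^{2a+2}(1+1/s)^b$. Fubini's theorem applies and gives $\int(z^2+y^2)^{-1}d\varrho=0$ for all $z>0$. By Stieltjes inversion, the even measure $\varrho$ is zero.

(ii) We have $\phi_s(-x)=\overline{\phi_s(x)}$. So the inner products $\langle\phi_s,\phi_{s'}\rangle$ are real, and by polarization they agree in the two spaces. For $\operatorname{Re}z>0$,
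\[
\int_0^\infty e^{-zs}\Delta_s(y-x)\Delta_s(-y)\,ds=\frac1{z(z+ix)}\Big(\frac1{z+ix-iy}+\frac1{z+iy}\Big).
\]
Note that $\be>-1$ and $\int z(z^2+y^2)^{-1}m_\be(dy)=cz^{-\be}$. Symmetrizing in $y$, we see that the Laplace transform of $\phi_s(x)$ is $c\,[(z+ix)^{-\be}+z^{-\be}]/(z(z+ix))$. It has the same norm in the two spaces. Taking $z=\ep-i\xi$ gives
\[
\int\frac{|(\ep+i(x-\xi))^{-\be}+(\ep-i\xi)^{-\be}|^2}{\ep^2+(x-\xi)^2}\,\varrho(dx)=0 .
\]
Let $\be^\pm=\max(\pm\be,0)$. Multiply by $\ep^{1+2\be^+}\psi(\xi)$, with $\psi\in C_c(0,\infty)$, and integrate in $\xi$. The substitution $\xi=x-\ep u$ shows that the resulting function of $x$ tends to $c\psi(x)|x|^{2\be^-}$ as $\ep\to0$. It is bounded by $C(1+|x|)^{-2+2\be^-}$, which is $|\varrho|$-integrable because $1-\al<2-2\be^-$. So $\varrho$ vanishes on $(0,\infty)$. It is even and has no atom at $0$, so $\varrho=0$.
\end{proof}

We now introduce the spectral invariants that separate the two measures. Let $\Pi$ be the eigenprojection of $K_1$ for $\sigma^2$, let $n$ be its rank, and let $S=(\sigma^2-K_1)^{-1}(1-\Pi)$. By analytic perturbation theory \cite[Sections II.2 and VII.1]{K}, the sum of the $n$ largest eigenvalues of $K_1+\ep K_\bc$ is
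\[
n\sigma^2+\ep\sum_w\langle K_\bc w,w\rangle+\ep^2\sum_w\langle SK_\bc w,K_\bc w\rangle+O(\ep^3),
\]
where $w$ runs over an orthonormal basis of top vectors. By (A3), the functions
\begin{equation}\label{eq:Phi}
\Phi_1(s)=\sum_w\|A_sw\|^2,\qquad\Phi_2(\bc)=\sum_w\langle SK_\bc w,K_\bc w\rangle
\end{equation}
are therefore the same for all $p\in\Omega$. Let $\Phi_3(s)$ be the value of $\Phi_2$ for $K_\bc=K_{1+s}-K_1$. We have $\sigma^2S=1-\Pi+SK_1$ and $\Pi=\sigma^{-2}\Pi K_1$. Hence, uniformly on $\Omega$,
\begin{equation}\label{eq:S}
\|S\phi-\sigma^{-2}\phi\|\le C\|A_1\phi\|\le C\big(\omega(N)\|\phi\|+\|\chi_N\phi\|\big).
\end{equation}

Say that $p$ has \emph{exponent} $\al$ if $M(N)=N^{1-\al+o(1)}$ as $N\to0$. Then $V(N)=N^{1-\be+o(1)}$ with $\be=H-\al$. By monotonicity $\al,\be\le1$, and so $\al,\be>-1$.

\begin{Lem}\label{L:homog}
Let $p\in\Omega$ be a pair of even measures with exponent $\al$. Then $\mu$ and $\nu$ are multiples of $m_\al$ and $m_\be$. As $s\to0$,
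\begin{equation}\label{eq:expo}
\Phi_1(s)=s^{1+H-|\al|+o(1)},\qquad \Phi_3(s)\le s^{1+\min(\al,\be)+o(1)},
\end{equation}
with equality in the second relation if $\al\le0$. Furthermore $n\le2$, and for two top vectors $w,w'$ of $p$, the vectors $A_sw$ and $A_sw'$ are not orthogonal when $s$ is small.
\end{Lem}

\begin{proof}
We compute the invariants on the pair $p^\tau$ and let $\tau\to\infty$. Lemma \ref{L:eigen} applies to $p^\tau$ on the range $[1,\tau]$, with $B=\tau^{o(1)}$. Below, $w$ is a top vector of $p^\tau$, and all estimates are uniform in $w$.

Rescaling the variable gives unitary maps $L^2(\mu^\tau)\to L^2(\mu)$ and $L^2(\nu^\tau)\to L^2(\nu)$, which we denote by $\leadsto$. They carry $A_{s/\tau}[p^\tau]$ to $\tau^{-H/2}A_s[p]$, and $\chi_N$ to $\chi_{N/\tau}$. Also
\[
D_{s/\tau}\leadsto\kappa_\tau^{1/2}\tau^{-H/2}D_s\ \text{ in }L^2(\nu),\qquad
D_{s/\tau}\leadsto\kappa_\tau^{-1/2}\tau^{-1}D_s\ \text{ in }L^2(\mu).
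\]
The two factors are $\tau^{-(1+\be)/2+o(1)}$ and $\tau^{-(1+\al)/2+o(1)}$.

We use the following observation four times. Suppose that $\Phi(s/\tau)/C(\tau)\to\Psi(s)$ for all $s$, where $C(\tau)>0$, $\Psi\ge0$ and $\Psi(s_0)>0$ for some $s_0$. Evaluating at $bs_0$ shows that $C(\tau/b)/C(\tau)$ has a limit $\ell(b)$. Then $\ell(b)\ell(1/b)=1$, and
\begin{equation}\label{eq:scal}
\Psi(bs)=\ell(b)\Psi(s)\qquad\text{for all }b>0\text{ and all }s.
\end{equation}
The same holds with lists $\bc$ in place of $s$. Note also that if an even measure is proportional to all of its dilates, then its mass on $[-N,N]$ is a constant times a power of $N$. It is thus a multiple of some $m_a$.

\emph{Step 1: $\al>0$, the measure $\nu$.} By Lemma \ref{L:eigen}(ii), for each fixed $s$,
\begin{equation}\label{eq:probe1}
A_{s/\tau}w\leadsto c_w(\tau)\big(D_s+o(1)\big)\ \text{ in }L^2(\nu),\qquad|c_w(\tau)|=\tau^{-(1+\be)/2+o(1)},
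\end{equation}
where $c_w(\tau)$ does not depend on $s$. Hence $\Phi_1(s/\tau)/C(\tau)\to\|D_s\|^2_{L^2(\nu)}$, with $C(\tau)=\sum_w|c_w(\tau)|^2$. This gives the first relation in \eqref{eq:expo}. We have $D_s=q^0_s$ and $D_{bs}(y)=bD_s(by)$. So \eqref{eq:scal} and Lemma \ref{L:inj}(i), with growth exponent $2-H$, show that $\nu$ is proportional to its dilates. Thus $\nu=cm_\be$. By (A1), $M(N)\asymp N^{1-\al}$ for all $N>0$.

\emph{Step 2: $\al>0$, the measure $\mu$.} First let $\al=1$, so that $\mu$ is finite and has an atom at $0$. Then $\nu^\tau=\kappa_\tau\nu$. The pair $p^\tau$ tends to $(\delta_0,\mu\{0\}\nu)$ as $\tau\to\infty$, and to $(\delta_0,\mu(\R)\nu)$ as $\tau\to0$. Both limits lie in $\Omega$, so they have the same $\|A_1\|$. Hence $\mu(\R)=\mu\{0\}$, as required.

Now let $\al<1$, so that $\mu\{0\}=0$. Apply $A^*_{s/\tau}$ to \eqref{eq:probe1}. Since $A_s^*D_s=c\phi_s$, we obtain
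\[
K_{\bc/\tau}w\leadsto c\,\tau^{-H/2}c_w(\tau)\big(\phi_\bc+o(1)\big)\ \text{ in }L^2(\mu),\qquad\phi_\bc=\sum_jc_j\phi_{t_j}.
\]
For each $N$ we have $\|\chi_{N/\tau}\phi_\bc\|\to0$. So \eqref{eq:S} gives $\Phi_2(\bc/\tau)/C'(\tau)\to\|\phi_\bc\|^2_{L^2(\mu)}$, where $C'(\tau)$ is a constant multiple of $\tau^{-H}C(\tau)$. The limit is not identically zero, because $\phi_s$ is continuous and $\phi_s(0)>0$. We also have $\phi_{bs}(x)=b^{1+\be}\phi_s(bx)$ and $\|\phi_s\|\le C\|A_s\|\,\|D_s\|\le Cs^{(1+\be+H)/2}$. By \eqref{eq:scal} and Lemma \ref{L:inj}(ii), $\mu$ is proportional to its dilates. Thus $\mu=cm_\al$.

\emph{Step 3: $\al\le0$, the measure $\mu$.} For any $\al$, with $J=[1,1+s/\tau]$,
\begin{equation}\label{eq:term}
(K_{1+s/\tau}-K_1)w=\sigma A_J^*v+A^*_{1+s/\tau}A_Jw .
\end{equation}
Lemma \ref{L:eigen}(i) and its interchanged form give the second relation in \eqref{eq:expo}.

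Now let $\al\le0$, so that $\be\ge H$ and $\mu\{0\}=0$. By Lemma \ref{L:eigen}(i), the last term in \eqref{eq:term} is $O(\tau^{-(1+\al)/2-c})$. Next, $A_J^*v=-\mathcal CA^*_{-s/\tau}v$. We apply the interchanged form of Lemma \ref{L:eigen}(ii) to this vector. It shows that the image of \eqref{eq:term} in $L^2(\mu)$ is a function of modulus $|\Delta_s|$, plus $o(1)$, times a scalar. The scalar does not depend on $s$ and has modulus $\tau^{-(1+\al)/2+o(1)}$. By \eqref{eq:S},
\[
\Phi_3(s/\tau)/C(\tau)\to\|D_s\|^2_{L^2(\mu)},\qquad C(\tau)=\tau^{-1-\al+o(1)}.
\]
This proves the equality in \eqref{eq:expo}. As in Step 1, it also gives $\mu=cm_\al$.

\emph{Step 4: $\al\le0$, the measure $\nu$.} Now $\mu^\tau=\mu$, $\kappa_\tau=\tau^{\al-1}$, and $V(N)\asymp N^{1-\be}$ for all $N$. So Lemma \ref{L:eigen} applies to every $p^\tau$ on $[1,\infty)$, with a fixed $B$. In particular $k(u)=\int e^{iuy}v\,d\nu^\tau$ is uniformly bounded, and $\zeta=k(0)$ satisfies $|\zeta|\asymp1$.

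For $u>0$ we have $\int x^{-1}\sin(ux)\,d\mu=c_\al u^\al$, as an improper integral, with $c_\al>0$. Away from the origin, the Fourier transform of $\mu$ is therefore the function $r(u)=\al c_\al|u|^{\al-1}$. Fix $s$ and $L>2s$, and write
\[
\sigma A_{s/\tau}w=A_{s/\tau}A^*_{L/\tau}v+A_{s/\tau}A^*_{[L/\tau,1]}v .
\]
By the interchanged form of Lemma \ref{L:eigen}(ii), the image of the first term in $L^2(\nu)$ is $\zeta\tau^{-(1+H+\al)/2}(A_sD_L+o(1))$. The formula for the sine integral gives
\[
A_sD_L(y)=c_\al\int_0^s\big(u^\al+(L-u)^\al\big)e^{-iuy}du .
\]
The second term is the function $y\mapsto\int_0^{s/\tau}e^{-iuy}\int_{L/\tau}^1r(u-u')k(u')\,du'\,du$. It vanishes if $\al=0$. If $\al<0$, the inner integral has supremum and variation $O((L/\tau)^\al)$. By \eqref{eq:BV}, the norm of the second term is then at most $C_sL^\al\tau^{-(1+H+\al)/2}$. The term $(L-u)^\al$ in $A_sD_L$ contributes at most the same amount, and we let $L\to\infty$ after $\tau\to\infty$. In both cases,
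\begin{equation}\label{eq:probe2}
A_{s/\tau}w\leadsto c_w(\tau)\big(q_s^\al+o(1)\big)\ \text{ in }L^2(\nu),\qquad|c_w(\tau)|\asymp\tau^{-(1+H+\al)/2},
\end{equation}
with $c_w(\tau)$ independent of $s$. This gives the first relation in \eqref{eq:expo}. We have $q^\al_{bs}(y)=b^{\al+1}q^\al_s(by)$ and $1-\be<2\al+2$. So \eqref{eq:scal} and Lemma \ref{L:inj}(i) give $\nu=cm_\be$.

\emph{Step 5.} We now know that $p^\tau=p$. The assertion about orthogonality follows from \eqref{eq:probe1} or \eqref{eq:probe2}. Finally, the eigenvectors for $\sigma^2$ that are fixed by $\mathcal C$ form a real space of dimension $n$. By Lemma \ref{L:eigen}(ii) on $[1,\infty)$, one of the real-linear maps $w\mapsto\int w\,d\mu$ and $w\mapsto\int v\,d\nu$ into $\mathbb C$ is injective on it. Hence $n\le2$.
\end{proof}

\begin{Rem}\label{R:ident}
Given $H$, the functions $\Phi_1$ and $\Phi_3$ determine $\al$. Indeed, $\Phi_1$ determines $|\al|$ by \eqref{eq:expo}. If $\al<0$, then $\Phi_3(s)=s^{1+\al+o(1)}$. This is incompatible with the exponent $-\al$, because $\min(-\al,H+\al)>\al$.
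\end{Rem}

\begin{Lem}[Rigidity]\label{L:rigid}
An admissible set of pairs of even measures consists of a single pair $(c'm_\al,c''m_\be)$, where $(\al,\be)\in\mathcal P$ and $\al+\be=H$.
\end{Lem}

\begin{proof}
The map $p\mapsto p^2$ and the function $\psi(p)=\ln\kappa_2(p)$ are continuous on the compact metrizable space $\Omega$. Moreover $\sum_{j<k}\psi(p^{2^j})=\ln\kappa_{2^k}(p)$, which is $\ln M(2^{-k})+O(1)$. So $p$ has an exponent exactly when its Birkhoff averages converge.

Invariant probability measures exist, and by Birkhoff's theorem almost every $p$ has an exponent under each of them. By Lemma \ref{L:homog} and Remark \ref{R:ident}, only one exponent $\al$ can occur in $\Omega$. Thus $\psi$ has the same integral under all invariant probability measures. For any $p\in\Omega$, every weak limit of the empirical measures along the orbit of $p$ is invariant. It follows that every $p\in\Omega$ has exponent $\al$.

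By Lemma \ref{L:homog}, every $p\in\Omega$ has the form $(c'm_\al,c''m_\be)$. The constants are fixed by $\kappa_1=1$ and $\|A_1\|=\sigma$. If $\al,\be<1$, then $\theta_1(j)\asymp|j|^{-H}$ for $j\ne0$, so Lemma \ref{L:basic}(i) and (A2) force $H>1/2$. Hence $(\al,\be)\in\mathcal P$.
\end{proof}

\section{Proof of Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{T:general}]
Regular variation of $d_T$ and weak convergence follow from Lemmas \ref{L:tight} and \ref{L:lamperti}. Countability of $\Lambda$ follows from Lemma \ref{L:track}. In \eqref{eq:cum} the sums $\sum\rho_i^2$ are bounded. So Lemmas \ref{L:lamperti} and \ref{L:local} give
\begin{equation}\label{eq:cumlim}
\operatorname{cum}_m\Big(\sum_jc_jZ(t_j)\Big)=2^{m-1}(m-1)!\sum_{\la\in\Lambda}\tr K_\bc[p_\la]^m\qquad(m\ge3).
\end{equation}
For $m=2$ the left side is at least the right side, by Fatou's lemma. If $\Lambda$ is empty, then $Z$ is Gaussian. Otherwise $Z(1)$ has a positive third cumulant. This proves (i).

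If $\mu$ and $\nu$ are locally symmetric at $\la\in\Lambda$, then all pairs in $\Omega_\la$ are even. By Lemma \ref{L:rigid}, $p_{T,\la}$ converges to a pair $p_\la=(c'm_{\al_\la},c''m_{\be_\la})$. For every $b>0$ we therefore have
\[
\frac{M_\la(b/T)}{M_\la(1/T)}\to b^{1-\al_\la},\qquad\frac{V_\la(b/T)}{V_\la(1/T)}\to b^{1-\be_\la},\qquad\frac{\theta_T(\la)}{d_T}\to c'c''=:c_\la .
\]
This proves (ii).

In case (iii), $K_\bc[p_\la]$ is unitarily equivalent to $c_\la K_\bc[m_{\al_\la},m_{\be_\la}]$. By the inequality for $m=2$, the series $Y=\sum_\la c_\la Z^{(\la)}_{\al_\la,\be_\la}$ converges in mean square. By the same inequality, the covariance of $Z$ minus that of $Y$ is non-negative definite. This difference is homogeneous of degree $2H$. Let $\Gamma$ be a centered Gaussian process with this covariance, independent of the terms of $Y$. By \eqref{eq:cumlim}, all linear combinations of the values of $Z$ and of $\Gamma+Y$ have the same cumulants, and hence the same law.
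\end{proof}

\begin{proof}[Proof of Theorem \ref{T:converse}]
For $\la\ne0$ the quantity $\theta_T(\la)$ is bounded, while $d_T\to\infty$. So $\Lambda\subset\{0\}$, and $\Lambda$ is non-empty because $Z$ is not Gaussian. Even measures are locally symmetric at $0$, so Theorem \ref{T:general} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:domain}]
Write $p^*=(m_\al,m_\be)$ and $H=\al+\be$.

\emph{Sufficiency.} Take $d_T=\theta_T(0)$, which is regularly varying with index $H>0$. For fixed $j$ we have $\theta_T(j/T)\le C_jd_T$. So \eqref{eq:tail} gives $\Theta(T)\le Cd_T^2$ for large $T$. Also $\Theta(t)\le Ct^4$ for all $t$. By Lemma \ref{L:basic}(ii) and Potter's inequality, $\|A_T\|_4^2\le Cd_T$. Lemma \ref{L:tight} now gives tightness and \eqref{eq:band}. Together with Lemma \ref{L:basic}(ii), the latter yields
\[
\|A_{Tt}-\chi_{L/T}A_{Tt}\chi_{L/T}\|_4\le CR^{-H/4}d_T^{1/2}+3Rt\Big(\sum_{|j|>L/R-1}\theta_{T/R}(jR/T)^2\Big)^{1/4}.
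\]
Divide by $d_T^{1/2}$, and let $T$, $L$ and $R$ tend to infinity in this order. By \eqref{eq:tail}, the result is zero.

The rescaled pair $(\mu(\cdot/T)/M(1/T),\ \nu(\cdot/T)/V(1/T))$ converges vaguely to $p^*$. Its operators $A_t$ are unitarily equivalent to $d_T^{-1/2}A_{Tt}$. Moreover $\chi_LA_t[p^*]\chi_L\to A_t[p^*]$ in the norm $\|\cdot\|_4$. Hence $\tr(K_{T\bc}/d_T)^m\to\tr K_\bc[p^*]^m$ for all $m\ge2$. By \eqref{eq:cum} and the method of moments, $Z_T\ConvFDD Z_{\al,\be}$.

\emph{Necessity.} The process $Z_{\al,\be}$ is continuous in probability, by the first inequality in \eqref{eq:incr} applied to $p^*$. So \eqref{eq:conv} holds. By \eqref{eq:cumlim}, the operators $K_\bc[p^*]$ and $\bigoplus_{\la\in\Lambda}K_\bc[p_\la]$ have the same non-zero eigenvalues for every $\bc$. Since $\mu$ and $\nu$ are even, the frequencies $\la$ and $-\la$ contribute the same eigenvalues.

Let $\sigma^2$ be the largest eigenvalue of $K_1[p^*]$. By Lemma \ref{L:homog}, its multiplicity $n$ is at most $2$. Suppose that it is contributed by some $\la\ne0$. Then $n=2$, and $\la$ and $-\la$ contribute one copy each. For every $s$ and all small $\ep$, the two largest eigenvalues of $K_1[p^*]+\ep K_s[p^*]$ then coincide. By first order perturbation theory, $\Pi K_s\Pi$ is a multiple of $\Pi$. This means that $A_s$ maps orthogonal top vectors to orthogonal vectors, contrary to Lemma \ref{L:homog}.

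Therefore $0\in\Lambda$, and all $n$ copies of $\sigma^2$ come from $p_0$. For small $\ep$, the $n$ largest eigenvalues of $K_1+\ep K_\bc$ are then the same for $p_0$ and $p^*$. So these two pairs have the same invariants \eqref{eq:Phi}. By Theorem \ref{T:general}(ii) at $\la=0$ and Remark \ref{R:ident}, we get $(\al_0,\be_0)=(\al,\be)$. Equality of the largest eigenvalues gives $c_0=1$. This proves the regular variation of $M$ and $V$, and that $d_T\sim\theta_T(0)$.

It remains to prove \eqref{eq:tail}. Convergence of the variances gives $\|A_T\|_4^4/d_T^2\to\|A_1[p^*]\|_4^4$. Vague convergence gives $\|\chi_{L/T}A_T\chi_{L/T}\|_4^4/d_T^2\to\|\chi_LA_1[p^*]\chi_L\|_4^4$. By pinching and Lemma \ref{L:basic}(i),
\[
\limsup_{T\to\infty}\frac1{d_T^2}\sum_{|j|>L+1}\theta_T(j/T)^2\le12\big(\|A_1[p^*]\|_4^4-\|\chi_LA_1[p^*]\chi_L\|_4^4\big).
\]
The right side tends to zero as $L\to\infty$, which completes the proof.
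\end{proof}

\end{document}
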